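# Kshirsagar–Tan independencies in arbitrary dimension and characterizations of beta matrices without densities

Claude

*Autonomous unpublished manuscript*

We determine all non-degenerate $n\times n$ random matrices which satisfy the two Kshirsagar–Tan independence conditions attached to a partitioning into blocks of sizes $r$ and $s$. No density, support or invariance assumption is made. If $r\ne s$, the conditions characterize the matrix variate beta distribution. If $r=s$, they characterize an explicit wider family, which for $r\ge2$ contains singular laws. Among laws with smooth positive densities, we also find exactly which families of partitionings characterize beta matrices.

## 1. Introduction

Kshirsagar (1961) and Tan (1969) found that a diagonal block of a beta matrix, its Schur complement and the suitably normalized off-diagonal block are independent. The converse problem was raised by Bobecka and Wesołowski (2008). They solved it for $2\times2$ matrices, and for a related transformation of three real variables, assuming strictly positive, continuously differentiable densities. The case $n>2$ was left open and, as far as we know, has remained so. Wishart matrices have been characterized through block partitionings by Geiger and Heckerman (2002) and Massam and Wesołowski (2006). The known characterizations of beta matrices of arbitrary order rest on a different property, neutrality, and assume densities; see Hassairi and Regaig (2009) and Kołodziejek (2016). Results without densities are available for beta variables and vectors; see Fabius (1973), Seshadri and Wesołowski (2003) and, recently, Gyotoku, Sasada and Wesołowski (2026).

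Here we solve the converse problem for all block sizes and with no regularity assumption. The distributions which appear are introduced in Section 2. Section 3 contains three characterizations. The main one, Theorem 2, implies that for every $n\ge3$ a single partitioning with unequal blocks identifies the beta distribution. Theorem 3 removes the density assumption from the univariate theorem of Bobecka and Wesołowski (2008), and also treats a weaker independence hypothesis. Theorem 4, in which their smoothness assumption is kept, gives a necessary and sufficient condition for an arbitrary family of partitionings to characterize beta matrices. The proofs rely on a description of supports, given in Section 4, and on two functional equations, one for measures and one for functions, solved in Section 5. The role of the assumptions is discussed in Section 6.

## 2. Independencies for beta matrices and related distributions

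We write $\mathcal V_n$ for the real symmetric $n\times n$ matrices, with $\langle x,y\rangle=\operatorname{tr}xy$, and $\mathcal V_n^+$ for the positive definite ones. The identity matrix of any order is $e$, the operator norm is $\|\cdot\|$, and $\mathcal D_n=\{x\in\mathcal V_n:0<x<e\}$. Square roots are the symmetric nonnegative definite ones. The space of $s\times r$ matrices is $\mathcal M_{s,r}$. The group $GL_r^+$ of matrices with positive determinant is generated by $\mathcal V_r^+$, hence also by $\mathcal D_r$. For $p,q>(n-1)/2$, the beta distribution $\beta_n(p,q)$ has density proportional to $(\det x)^{p-(n+1)/2}\det(e-x)^{q-(n+1)/2}$ on $\mathcal D_n$.

Let $n=r+s$ with $r,s\geq1$, and partition $X\in\mathcal D_n$ as
$$X=\begin{bmatrix}A&B'\\ B&C\end{bmatrix},\qquad A\in\mathcal D_r,\quad C\in\mathcal D_s .$$
Put
$$S=C-BA^{-1}B',\qquad V=(e-S)^{-1/2}B[A(e-A)]^{-1/2},$$
$$T=A-B'C^{-1}B,\qquad U=(e-T)^{-1/2}B'[C(e-C)]^{-1/2}.$$
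Since $e-C-B(e-A)^{-1}B'=(e-S)^{1/2}(e-VV')(e-S)^{1/2}$, the map $X\mapsto(A,S,V)$ is a diffeomorphism of $\mathcal D_n$ onto $\mathcal D_r\times\mathcal D_s\times\{\|V\|<1\}$. The analogous statement holds for $(C,T,U)$. The Kshirsagar–Tan conditions on a random matrix $X$ are
$$A,\ S,\ V\quad\text{are independent},\tag{2.1}$$
$$C,\ T,\ U\quad\text{are independent}.\tag{2.2}$$

The definitions give
$$C=S+(e-S)^{1/2}V(e-A)V'(e-S)^{1/2},\qquad A=T+(e-T)^{1/2}U(e-C)U'(e-T)^{1/2},\tag{2.3}$$
$$\det X=\det A\det S,\qquad \det(e-X)=\det(e-A)\det(e-S)\det(e-V'V).\tag{2.4}$$
We shall also use the matrix
$$Q=X(e-X)^{-1}=\begin{bmatrix}P&N'\\ N&M\end{bmatrix}\in\mathcal V_n^+,$$
together with
$$\alpha=A(e-A)^{-1},\quad \sigma=(e-S)^{-1},\quad \gamma=C(e-C)^{-1},\quad \tau=(e-T)^{-1}.$$
Block inversion in $e+Q=(e-X)^{-1}$ yields
$$P=\alpha^{1/2}(e-V'V)^{-1}\alpha^{1/2},\quad N=\sigma^{1/2}(e-VV')^{-1}V\alpha^{1/2},\quad e+M=\sigma^{1/2}(e-VV')^{-1}\sigma^{1/2},\tag{2.5}$$
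$$M=\gamma^{1/2}(e-U'U)^{-1}\gamma^{1/2},\quad N'=\tau^{1/2}(e-UU')^{-1}U\gamma^{1/2},\quad e+P=\tau^{1/2}(e-UU')^{-1}\tau^{1/2},\tag{2.6}$$
$$\alpha=P-N'(e+M)^{-1}N,\qquad \tau-e=P-N'M^{-1}N,\qquad \sigma-e=M-NP^{-1}N'.\tag{2.7}$$

Call a non-zero Radon measure $\rho$ on $\mathcal M_{s,r}$ *admissible* if, for some $c,c'>0$ and all Borel sets $O$,
$$\rho(gOh)=(\det g)^{2c'}(\det h)^{2c}\rho(O),\qquad g\in GL_s^+,\ h\in GL_r^+.\tag{2.8}$$
Such relatively invariant measures are classical; we list them for completeness. For $1\le k<r$, let $\rho_k$ be the image, under $(R,L)\mapsto RL$, of the product of the uniform law on $\{R\in\mathcal M_{r,k}:R'R=e\}$ and the Lebesgue measure on $\mathcal M_{k,r}$. It is concentrated on the $r\times r$ matrices of rank $k$.

**Lemma 1.** *If $r\neq s$, the admissible measures are the positive multiples of the Lebesgue measure, with $2c=s$ and $2c'=r$. If $r=s$, then $c=c'$, and the admissible measures are*

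(a) *$\big(w_+I_{\{\det z>0\}}+w_-I_{\{\det z<0\}}\big)|\det z|^{2c-r}\,dz$, where $2c>r-1$ and $w_\pm\ge0$ are not both zero;*

(b) *the positive multiples of $\rho_k$, where $2c=k\in\{1,\dots,r-1\}$.*

*In all cases $2c+r=2c'+s$.*

**Proof.** Scalar $g,h$ in (2.8) give $sc'=rc$ and $\rho(\{0\})=0$. The matrices of rank $k$ form one orbit of the group, or two orbits if $k=r=s$. On an orbit of positive measure, (2.8) determines $\rho$ up to a factor, and $\rho$ has a smooth positive density there.

Consider such an orbit, of rank $k<s$. Left multiplication by $\operatorname{diag}(e_k,te_{s-k})$ fixes the point $\operatorname{diag}(e_k,0)$, and its Jacobian along the orbit at this point is $t^{k(s-k)}$. Hence $2c'=k$. Similarly, $k<r$ forces $2c=k$. For $r\ne s$ this leaves only the orbit of full rank, with the Lebesgue measure. For $r=s$ it leaves (a) and (b), since $|\det z|^{2c-r}$ is locally integrable exactly when $2c>r-1$.

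It remains to check that $\rho_k$ is admissible. It is Radon because $\|RL\|=\|L\|$, and it satisfies (2.8) for $g=e$. It is invariant under left and right orthogonal multiplications, hence under transposition, which gives (2.8) in general. $\square$

For admissible $\rho$ put $\Lambda_\rho(dx)=dx_{11}\,dx_{22}\,\rho(dx_{21})$, and consider the measure
$$(\det x)^{a-1}\det(e-x)^{b-1}I_{\mathcal D_n}(x)\,\Lambda_\rho(dx).\tag{2.9}$$

**Theorem 1.** *The measure (2.9) is finite if and only if $a,b>0$. In that case its normalization, denoted by $\mathcal B(a,b;\rho)$, satisfies (2.1) and (2.2).*

**Proof.** By (2.4) and (2.8), in the coordinates $(A,S,V)$ the measure (2.9) is the product of
$$(\det A)^{a+c-1}\det(e-A)^{b+c-1}dA,\qquad(\det S)^{a-1}\det(e-S)^{b+c'-1}dS$$
and $\det(e-V'V)^{b-1}I_{\{\|V\|<1\}}\rho(dV)$. There is a symmetric factorization in $(C,T,U)$.

For $a,b>0$ the three masses are convergent matrix beta integrals. (For the third, pass to $V'V$, $VV'$ or, in the case of $\rho_k$, to $LL'$.) For $a\le0$ the second mass is infinite. For $b\le0$ the third is infinite, since $\det(e-V'V)^{b-1}\ge(1-\|V\|^2)^{b-1}$ and $\rho\{\|V\|\le t\}$ is a positive multiple of $t^{2rc}$. $\square$

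When $\rho$ is the Lebesgue measure, $\mathcal B(a,b;\rho)=\beta_n\big(a+\frac{n-1}2,\,b+\frac{n-1}2\big)$ and Theorem 1 is the result of Tan (1969).

## 3. Characterizations

We call a $\mathcal D_n$-valued random matrix $X$ *non-degenerate* if neither $A$ nor $C$ is concentrated on an affine hyperplane (of $\mathcal V_r$ and $\mathcal V_s$, respectively) and $\mathbb P(B\ne0)>0$. This holds whenever $X$ is not concentrated on an affine hyperplane of $\mathcal V_n$. All the laws $\mathcal B(a,b;\rho)$ are non-degenerate.

**Theorem 2.** *Let $r,s\ge1$. A non-degenerate $\mathcal D_{r+s}$-valued random matrix $X$ satisfies (2.1) and (2.2) if and only if $X\sim\mathcal B(a,b;\rho)$ for some $a,b>0$ and some measure $\rho$ listed in Lemma 1. In particular, if $r\neq s$, then $X$ satisfies (2.1) and (2.2) if and only if it is a beta matrix.*

**Proof.** In view of Theorem 1, only necessity has to be proved. Put $Z(N,M)=N'[M(e+M)]^{-1}N$. By (2.7),
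$$\alpha-(\tau-e)=Z(N,M).$$
By (2.1) and (2.5), $\alpha$ is independent of $(N\alpha^{-1/2},M)$. By (2.2) and (2.6), $\tau$ is independent of $(N\tau^{-1/2},M)$. Proposition 1 (Section 4) shows that $\alpha$ and $\tau-e$ both have support $\mathcal V_r^+$. Thus Proposition 2 (Section 5) applies to $Y_1=\alpha$, $Y_2=\tau-e$. For some real $p,q$ and some $c>0$, these matrices have densities proportional to
$$(\det y)^{p+c}\det(e+y)^q\qquad\text{and}\qquad(\det y)^p\det(e+y)^{q+c}.$$

*Step 1: invariance under translations.* Let $\mu$ be the law of $Q$ and let $\mu_0=(\det Q)^{-p}\det(e+Q)^{-q}\mu$. We have
$$\det Q=\det M\det(\tau-e)=\det M\det\alpha\,\det\big(e-Z(N\alpha^{-1/2},M)\big),$$
$$\det(e+Q)=\det(e+M)\det(e+\alpha)=\det(e+M)\det\tau\,\det\big(e+Z(N\tau^{-1/2},M)\big).$$
Hence $\mu_0=(\det\alpha)^c\,d\alpha\otimes\eta$ in the coordinates $(\alpha;N\alpha^{-1/2},M)$, and $\mu_0=(\det\tau)^c\,d\tau\otimes\tilde\eta$ in the coordinates $(\tau;N\tau^{-1/2},M)$, for some Radon measures $\eta,\tilde\eta$.

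Let $t\ge1$. The map $(P,N,M)\mapsto(P/t,N/\sqrt t,M)$ divides $\alpha$ by $t$ and fixes $(N\alpha^{-1/2},M)$. The map $(P,N,M)\mapsto(t(e+P)-e,\sqrt tN,M)$ multiplies $\tau$ by $t$ and fixes $(N\tau^{-1/2},M)$. They multiply the $\mu_0$-measure of a set by reciprocal factors. So their composition, the translation $P\mapsto P+(t-1)e$, preserves the $\mu_0$-measure of every Borel subset of $\mathcal V_n^+$.

*Step 2: dependence on $P$.* For a measure $\zeta$ in the variables $(N,M)$ and $y\in\mathcal V_r^+$, let $\zeta^y$ be $(\det y)^c$ times the image of $\zeta$ under $N\mapsto Ny^{1/2}$. Then $\mu_0=d\alpha\,\eta^\alpha(dN,dM)$. Here $\eta^y$ is a Radon measure on $O_y=\{Z(N,M)<y\}$, vaguely continuous in $y$. Step 1 and this continuity give
$$\eta^{y+te}=\eta^y\quad\text{on }O_y,\qquad y\in\mathcal V_r^+,\ t\ge0.$$
Consequently the measures $\eta^{te}$, $t>0$, are restrictions of a single Radon measure $\zeta$ on $\mathcal M_{s,r}\times\mathcal V_s^+$. By construction $\zeta^{te}=\zeta$, so that $\zeta^{ty}=\zeta^y$. Also $\zeta^y=\eta^y$ on $O_y$. On $O_y$ we therefore have
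$$\zeta^y=\zeta^{y+te}=\zeta^{e+y/t}\longrightarrow\zeta\qquad(t\to\infty).$$
Replacing $y$ by its large multiples, we get $\zeta^y=\zeta$ everywhere. The same argument applies with the two blocks exchanged. Thus, on $\mathcal V_n^+$,
$$\mu=(\det Q)^p\det(e+Q)^q\,dP\,\zeta(dN,dM)=(\det Q)^{\tilde p}\det(e+Q)^{\tilde q}\,dM\,\tilde\zeta(dN,dP).\tag{3.1}$$
Here $\zeta$ transforms as in (2.8) under $N\mapsto Nh$, and $\tilde\zeta$ does so under $N\mapsto gN$, with some $c'>0$.

*Step 3: comparison of the two forms.* Let $\nu$ be the law of $N$. By (3.1), $\zeta$ is equivalent to the law of $(N,M)$, and the conditional law of $M$ given $N$ is absolutely continuous. So $\zeta=f_N(M)\,dM\,\nu(dN)$, and likewise $\tilde\zeta=\tilde f_N(P)\,dP\,\nu(dN)$. For $\nu$-almost every $N$,
$$(\det Q)^{p-\tilde p}\det(e+Q)^{q-\tilde q}f_N(M)=\tilde f_N(P)\tag{3.2}$$
for almost all $(P,M)$ with $Q>0$. Every $M$ is compatible with all large $P$, and conversely. Hence the non-zero functions $f_N,\tilde f_N$ are positive almost everywhere.

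Fix such an $N\ne0$. The logarithm of the product of determinants in (3.2) is a function of $P$ plus a function of $M$. Its mixed derivative, in the direction $e$ for both $P$ and $M$, must vanish:
$$(p-\tilde p)\,\big|(Q^{-1})_{21}\big|^2+(q-\tilde q)\,\big|((e+Q)^{-1})_{21}\big|^2=0,$$
where $|\cdot|$ is the Euclidean norm. The second norm is positive and bounded. The first tends to infinity when $P=te$, $M=te$ and $t\downarrow\|N\|$. Hence $p=\tilde p$ and $q=\tilde q$. By (3.2), $f_N$ and $\tilde f_N$ then equal one and the same constant, depending on $N$. We conclude that
$$\mu=(\det Q)^p\det(e+Q)^q\,\Lambda_\rho(dQ)$$
with an admissible $\rho$.

*Step 4: return to $X$.* For $x\in\mathcal V_n^+$ put $G=x_{21}x_{11}^{-1}$, and let $x_{2\cdot1}$, $x_{1\cdot2}$ denote the Schur complements. Then
$$\Lambda_\rho(dx)=(\det x_{11})^{2c}\,dx_{11}\,dx_{2\cdot1}\,\rho(dG).$$
The inverse $w=x^{-1}$ satisfies $w_{22}=x_{2\cdot1}^{-1}$, $w_{21}=-w_{22}G$ and $w_{1\cdot2}=x_{11}^{-1}$. Writing $\check\rho(O)=\rho(-O)$ and using $2c+r=2c'+s$, we get
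$$\Lambda_{\check\rho}(dw)=(\det x_{2\cdot1})^{-2c'-s-1}(\det x_{11})^{-r-1}dx_{11}\,dx_{2\cdot1}\,\rho(dG)=(\det x)^{-2c-r-1}\Lambda_\rho(dx).$$
Since $X=e-(e+Q)^{-1}$, the law of $X$ has the form (2.9). By Theorem 1, $a,b>0$. $\square$

For $n=2$, the map taking $(A,S,V^2)$ to $(C,T,U^2)$ is
$$\Psi(y_1,y_2,y_3)=\Big(z_1,\ \frac{y_1y_2}{z_1},\ \frac{y_1y_3}{[1-(1-y_1)y_3][y_2+(1-y_2)y_3]}\Big),\qquad z_1=y_2+(1-y_1)(1-y_2)y_3 .$$
Part (ii) of the next result contains Theorem 2 of Bobecka and Wesołowski (2008), freed of all assumptions on densities. We give a direct proof, which exhibits $\Psi$ as a composition of three neutrality transformations. The beta law on $(0,1)$ is denoted by $B_I$.

**Theorem 3.** *Let $\mathbf Y=(Y_1,Y_2,Y_3)$ be a non-constant $(0,1)^3$-valued random vector with independent components, and let $\mathbf Z=\Psi(\mathbf Y)$.*

(i) *$Z_2$ is independent of $(Z_1,Z_3)$ if and only if, for some $a,b,c,d>0$,*
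$$\mathbf Y\sim B_I(a+c,d)\otimes B_I(a,b+c)\otimes B_I(c,b).$$

(ii) *$\mathbf Z$ has independent components if and only if $\mathbf Y$ has this law with $d=b+c$.*

**Proof.** We use the theorem of Fabius (1973) in the following form. A non-constant vector $(W_1,W_2,W_3)$ of positive random variables with sum one has a Dirichlet law if and only if $W_1$ is independent of $W_2/(1-W_1)$ and $W_2$ is independent of $W_1/(1-W_2)$.

Put $L=(1-Y_2)(1-Y_3)$, $H=(1-Y_2)Y_3/(1-L)$ and $K=Y_1H$. Then
$$Z_1=(1-K)(1-L),\qquad 1-Z_2=\frac{1-Y_1}{1-K},\qquad (1-Z_1)Z_3=K.$$
In particular $(K,L)$ and $(Z_1,Z_3)$ determine each other.

Assume that $Z_2$ is independent of $(K,L)$. The vector $(1-Y_1,K,Y_1-K)$ then satisfies both conditions of Fabius. It is not constant. Indeed, otherwise $Y_1$ and $H/(1-H)=Y_3(1-Y_2)/Y_2$ would be constant, and by independence so would $\mathbf Y$. It therefore has a Dirichlet law $D(d,c,a)$, that is,
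$$Y_1\sim B_I(a+c,d),\quad Z_2\sim B_I(a,d),\quad H\sim B_I(c,a),\quad K\sim B_I(c,a+d).$$

Conditioning on an event $\{L\in O\}$ of positive probability preserves both conditions of Fabius. It also preserves the laws of $Y_1$ and $Z_2$, which determine $a,c,d$. Hence it does not change the law of $H$, and so $H$ and $L$ are independent. Now the theorem of Fabius applies to $(Y_2,L,(1-Y_2)Y_3)$, whose law must be $D(a,b,c)$ for some $b>0$. This gives the law in (i). Conversely, under that law $Y_1,H,L$ are independent, and then so are $Z_2,K,L$.

For (ii), consider the vector $(K,Z_1,(1-K)L)$ under the law in (i). Here $K\sim B_I(c,a+d)$ is independent of $Z_1/(1-K)=1-L\sim B_I(a+c,b)$. So $Z_1$ and $Z_3=K/(1-Z_1)$ are independent exactly when this vector is Dirichlet, that is, when $a+d=a+c+b$. $\square$

We turn to several partitionings. Let $\mathcal F$ be a family of non-empty proper subsets of $\{1,\dots,n\}$, $n\geq 2$. For $I\in\mathcal F$, define $(A_I,S_I,V_I)$ as in Section 2, with $A_I$ the principal submatrix of $X$ indexed by $I$. Let $\Gamma(\mathcal F)$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent if some member of $\mathcal F$ contains $i$ but not $j$, and another contains $j$ but not $i$.

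**Theorem 4.** *Among laws with a strictly positive, continuously differentiable density on $\mathcal D_n$, the independence of $A_I,S_I,V_I$ for every $I\in\mathcal F$ characterizes the beta distributions if and only if $\Gamma(\mathcal F)$ is connected.*

**Proof.** The Jacobian of $X\mapsto(A_I,S_I,V_I)$ is a function of $A_I$ times a function of $S_I$. So the independencies say that the logarithm of the density satisfies equation (5.8) below. If $\Gamma(\mathcal F)$ is connected, Proposition 3 (Section 5) shows that the density is a beta density.

Suppose that $\Gamma(\mathcal F)$ is not connected. Write $i\preceq j$ if every member of $\mathcal F$ containing $j$ contains $i$. This relation is transitive, and the edges of the graph are the incomparable pairs. Fix a connected component $G_0$. A vertex outside $G_0$ is comparable with every vertex of $G_0$, and it cannot lie between two adjacent ones. So it lies below all of $G_0$ or above all of $G_0$.

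Let $G$ be the set of vertices outside $G_0$ lying below $G_0$; if there are none, let $G=G_0$. Then $G$ is non-empty and proper, and $i\preceq j$ whenever $i\in G$, $j\notin G$. Hence each $I\in\mathcal F$ either contains $G$ or is contained in $G$. In the first case $\det A_G$ is a function of $A_I$. In the second it is $\det A_I$ times a principal minor of $S_I$. Multiplying a beta density by $\det A_G$ and normalizing, we obtain a law which has all the independencies and is not beta. $\square$

## 4. Supports

Supports are taken relative to the open sets in which the variables take their values. We need the following result of Bony (1969, Théorème 2.1). Let $F$ be a relatively closed subset of an open set in a Euclidean space. A vector $\nu\neq0$ is an *exterior normal* to $F$ at $z\in F$ if the open ball with centre $z+\nu$ and radius $|\nu|$ misses $F$. If a locally Lipschitz vector field is orthogonal to all exterior normals, then every integral curve which meets $F$ lies in $F$.

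**Proposition 1.** *Let $X$ be non-degenerate and satisfy (2.1) and (2.2). Then $A$ and $T$ have support $\mathcal D_r$, and $C$ and $S$ have support $\mathcal D_s$.*

**Proof.** The events $\{B\ne0\}$, $\{V\ne0\}$ and $\{U\ne0\}$ coincide. Conditioning on this event preserves (2.1), (2.2) and the laws of $A,S,C,T$. So we may assume that $V\neq0$ almost surely.

By independence, a matrix belongs to $\operatorname{supp}X$ if and only if each of its *first coordinates* $(A,S,V)$ belongs to the corresponding support. The same is true of its *second coordinates* $(C,T,U)$. Let $\mathcal A=\operatorname{supp}A$ and $\mathcal C=\operatorname{supp}C$.

*Step 1: $0\in\operatorname{supp}V$.* The function $\det(e-v'v)$ vanishes at the boundary of the unit ball, so it attains its maximum over $\operatorname{supp}V$ at some $v_*$. Suppose that $v_*\ne0$, and fix $z\in\operatorname{supp}S$. For $x\in\mathcal A$, let $X_x$ have first coordinates $(x,z,v_*)$. Denote its second coordinates by $(C_x,T_x,U_x)$ and its off-diagonal block by $B_x$.

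For $x,y\in\mathcal A$, the matrix with second coordinates $(C_y,T_x,U_x)$ lies in $\operatorname{supp}X$. By (2.3), its upper left block is
$$x+G_x(y-x)G_x'\in\mathcal A,\qquad G_x=(e-T_x)^{1/2}U_x(e-z)^{1/2}v_*.\tag{4.1}$$
By (2.6) it has the same $P$ as $X_x$, while $\det(e-V'V)=\det\alpha/\det P$ by (2.5). The maximality of $v_*$ therefore gives
$$\phi\big(x+G_x(y-x)G_x'\big)\le\phi(x),\qquad \phi(x)=\ln\det[x(e-x)^{-1}].\tag{4.2}$$

Note that $G_x=B_x'[C_x(e-C_x)]^{-1/2}B_x\,[x(e-x)]^{-1/2}$. This is the product of a non-zero nonnegative definite matrix and a positive definite one. So it is diagonalizable, with nonnegative eigenvalues which are not all zero. It is also similar to
$$\big[(e-x)^{-1/2}B_x'(e-C_x)^{-1/2}\big]\big[C_x^{-1/2}B_xx^{-1/2}\big],$$
and both factors have norm less than one because $0<X_x<e$. Thus the largest eigenvalue $\lambda$ of $G_x$ lies in $(0,1)$. Let $\Pi$ be the corresponding spectral projection.

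By (4.1), the points $y_k=x+G_x^k(y-x)(G_x')^k$ belong to $\mathcal A$. They tend to $x$, and
$$\lambda^{-2k}(y_k-x)\to\xi=\Pi(y-x)\Pi',\qquad G_x\xi G_x'=\lambda^2\xi .$$
Apply (4.2) to the pairs $(x,y_k)$ and $(y_k,x)$, divide by $\lambda^{2k}$ and let $k\to\infty$. Since $G_{y_k}\to G_x$, we obtain both $\langle\nabla\phi(x),\xi\rangle\le0$ and $\langle\nabla\phi(x),\xi\rangle\ge0$. Hence
$$\langle\Pi'\nabla\phi(x)\Pi,\ y-x\rangle=0\qquad\text{for all }y\in\mathcal A.$$
As $\nabla\phi(x)=[x(e-x)]^{-1}$ is positive definite, this puts $\mathcal A$ in a hyperplane, a contradiction. So $v_*=0$.

It follows that $\operatorname{diag}(x,z)\in\operatorname{supp}X$ for all $x\in\mathcal A$, $z\in\operatorname{supp}S$. In particular $0\in\operatorname{supp}U$, and the same reasoning applies to the second coordinates. Thus $\operatorname{supp}T=\mathcal A$ and $\operatorname{supp}S=\mathcal C$. By symmetry, it remains to prove that $\mathcal C=\mathcal D_s$.

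*Step 2: flows which preserve $\mathcal C$.* Let $\mathcal K$ be the set of limits of sequences $V_k/\varepsilon_k$, where $V_k\in\operatorname{supp}V$ and $\varepsilon_k\downarrow0$. Define $\tilde{\mathcal K}$ in the same way from $\operatorname{supp}U'$. Since $V\ne0$ almost surely, $0$ is not isolated in $\operatorname{supp}V$, and $\mathcal K\ne\{0\}$.

Fix $x\in\mathcal A$, $z\in\mathcal C$ and $v=\lim V_k/\varepsilon_k$. The matrices with first coordinates $(x,z,V_k)$ satisfy $U'/\varepsilon_k\to z^{-1/2}vx^{1/2}$. Together with the symmetric argument, this gives
$$\tilde{\mathcal K}=z^{-1/2}\mathcal Kx^{1/2}.\tag{4.3}$$
For $\omega\in\mathcal V_s$ define the vector field
$$\xi_\omega(z)=(e-z)^{1/2}\omega(e-z)^{1/2},$$
and take $\omega=v(e-x)v'$. By (2.3), the same matrices have $C=z+\varepsilon_k^2\xi_\omega(z)+o(\varepsilon_k^2)$. If the values of $U$ just obtained are called $U_k$, then the matrices with second coordinates $(z,x,U_k)$ have the same limit of $B/\varepsilon_k$. Hence they have
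$$S=z-BA^{-1}B'=z-\varepsilon_k^2\xi_\omega(z)+o(\varepsilon_k^2).$$
Both sequences lie in $\mathcal C$, so $\xi_\omega(z)$ is orthogonal to every exterior normal to $\mathcal C$ at $z$.

The matrices $e-x$, $x\in\mathcal A$, span $\mathcal V_r$. By linearity and Bony's theorem, $\mathcal C$ is invariant under the flow of $\xi_\omega$ for every $\omega$ in
$$\mathcal J=\operatorname{span}\{vyv':v\in\mathcal K,\ y\in\mathcal V_r\}.$$
If $\tilde{\mathcal J}$ is defined likewise from $\tilde{\mathcal K}$, then (4.3) gives
$$\tilde{\mathcal J}=z^{-1/2}\mathcal Jz^{-1/2},\qquad z\in\mathcal C.\tag{4.4}$$

*Step 3: $\mathcal J=\mathcal V_s$.* Let $E\neq\{0\}$ be the sum of the ranges of the matrices in $\mathcal K$. Choose a nonnegative definite $\omega_0\in\mathcal J$ with range $E$. The integral curve $z(t)$ of $\xi_{\omega_0}$ starting at $z\in\mathcal C$ is nondecreasing, and
$$\ln\det(e-z(t))=\ln\det(e-z)-t\operatorname{tr}\omega_0 .$$
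So it exists for all $t\ge0$ and converges to some $z_\infty$ with $0<z_\infty\le e$. Necessarily $\xi_{\omega_0}(z_\infty)=0$, which means that $z_\infty$ is the identity on $E$.

Passing to the limit in (4.4) along this curve, we get $\tilde{\mathcal J}=\mathcal J$. Hence $z\mathcal Jz=\mathcal J$, and so $zE=E$, for all $z\in\mathcal C$. Since $\mathcal C$ lies in no hyperplane, $E=\mathbb R^s$. Thus $\omega_0$ is positive definite and $z_\infty=e$.

The space $\mathcal J$ is spanned by matrices $ww'$, with $w$ in the range of an element of $\mathcal K$. For such a $w\neq0$ and $z\in\mathcal C$, write $\xi_{ww'}(z)=uu'$ and put $R=uu'z^{-1}$. Along the integral curve $z(t)$ of $\xi_{ww'}$ through $z$ we have $z(t)z^{-1}\omega z^{-1}z(t)\in\mathcal J$ for all $\omega\in\mathcal J$. Differentiating at $t=0$, we see that the operator $D\omega=R\omega+\omega R'$ preserves $\mathcal J$. Since $R^2=(\operatorname{tr}R)R$,
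$$2R\omega_0R'=D^2\omega_0-(\operatorname{tr}R)D\omega_0\in\mathcal J .$$
The left-hand side is a positive multiple of $uu'$. By linearity, $\xi_\omega(z)\in\mathcal J$ for all $\omega\in\mathcal J$ and $z\in\mathcal C$.

Integrating $\xi_{\omega_0}$ along its integral curve from $z$ to $z_\infty=e$, we find that $e-z\in\mathcal J$ for all $z\in\mathcal C$. Hence $\mathcal J=\mathcal V_s$. The fields $\xi_\omega$ now span all directions at every point, so $\mathcal C$ is open. It is also closed in the connected set $\mathcal D_s$, and therefore $\mathcal C=\mathcal D_s$. $\square$

## 5. Functional equations

The following lemma is used for both equations. It is an infinitesimal counterpart of the multiplicative Cauchy equation on $\mathcal V_r^+$ studied by Bobecka and Wesołowski (2003).

**Lemma 2.** *Let $d\in\mathcal V_r$. If the vector field $W(y)=y^{-1/2}d\,y^{-1/2}$ has a symmetric derivative on $e+\mathcal V_r^+$, then $d$ is a multiple of $e$.*

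**Proof.** In any orthonormal basis, take $y=\operatorname{diag}(p_1^2,\dots,p_r^2)$ with distinct $p_i>1$. Let $E_{ij}$ be the matrix units and let $i\ne j$. The equality
$$\langle DW(E_{ii}),E_{ij}+E_{ji}\rangle=\langle DW(E_{ij}+E_{ji}),E_{ii}\rangle$$
reads
$$-\frac{d_{ij}}{p_i^3p_j}=-\frac{2d_{ij}}{p_i^2p_j(p_i+p_j)} .$$
So $d_{ij}=0$. Thus $d$ is diagonal in every orthonormal basis. $\square$

The first equation relates two unknown measures. We solve it by expanding to the first order at $Z=0$.

**Proposition 2.** *Let $Y_1,Y_2$ be $\mathcal V_r^+$-valued random matrices, each with support $\mathcal V_r^+$. Assume that $Z=Y_1-Y_2$ is nonnegative definite and $\mathbb P(Z\ne0)>0$. Suppose that $Y_1$ is independent of $H_1=Y_1^{-1/2}ZY_1^{-1/2}$, and $Y_2$ is independent of $H_2=(e+Y_2)^{-1/2}Z(e+Y_2)^{-1/2}$.*

*Then there are real $p,q$ and $c>0$ such that $Y_1$ and $Y_2$ have densities proportional to $(\det y)^{p+c}\det(e+y)^q$ and $(\det y)^p\det(e+y)^{q+c}$, respectively.*

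**Proof.** Write $\Omega=\mathcal V_r^+$ and let $\lambda_i$ be the law of $Y_i$. For $y\in\Omega$ put
$$k_1=y^{1/2},\qquad k_2=(e+y)^{1/2},\qquad h=k_1k_2^{-1}.$$
The map $y\mapsto h$ is a diffeomorphism of $\Omega$ onto $\mathcal D_r$. Throughout, $\varphi$ is a smooth function with compact support in $\Omega$. Constants may depend on a compact set containing this support, but not on the parameter $t$.

*Step 1: small values of $Z$.* Let $m_i(t)=\mathbb P(\|H_i\|\le t)$. If $Y_1\le e/4$, then $Z\le\|H_1\|e/4$, so $\|H_2\|\le\|H_1\|/4$. If $Y_2\ge e$, then $Z\le\|H_2\|(e+Y_2)\le2\|H_2\|Y_1$, so $\|H_1\|\le2\|H_2\|$. By independence, for all $t>0$,
$$m_2(t/4)\ge\mathbb P(Y_1\le e/4)\,m_1(t),\qquad m_1(2t)\ge\mathbb P(Y_2\ge e)\,m_2(t).$$
Both probabilities are positive. Hence $m=m_1$ is positive, $m(2t)\le\text{const}\cdot m(t)$, and $m_2/m$ is bounded away from zero and infinity.

Summing over dyadic ranges of $\|H_i\|$, we get $\mathbb E\exp(-\varepsilon\|H_i\|/t)=O(m(t))$ for each $\varepsilon>0$. Therefore, for compact $K\subset\Omega$ and $j\ge0$,
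$$\mathbb E\big[\|Z\|^j\exp(-\varepsilon\|Z\|/t);\ Y_1\in K\text{ or }Y_2\in K\big]=O(t^jm(t)).\tag{5.1}$$

*Step 2: the leading order.* For $\theta\in\Omega$ let $F_i^t(\theta)=\mathbb E\exp(-\langle\theta,H_i\rangle/t)/m(t)$. By Step 1, on compact sets these functions are bounded away from zero, and they are bounded together with all their derivatives, uniformly in $t$. So every sequence $t\to0$ has a subsequence along which $F_i^t\to F_i>0$ locally uniformly with all derivatives.

By independence,
$$\mathbb E\,\varphi(Y_i)\exp(-\langle\theta,Z\rangle/t)=m(t)\int\varphi\,F_i^t(k_i\theta k_i)\,d\lambda_i .$$
By (5.1), the left-hand sides for $i=1,2$ differ by $O(tm(t))$. Thus $F_1(k_1\theta k_1)\lambda_1=F_2(k_2\theta k_2)\lambda_2$ for each $\theta$. Hence $\lambda_1=w\lambda_2$ with $w$ continuous and positive. As the supports are full,
$$w(y)F_1(h\theta h)=F_2(\theta),\qquad y,\theta\in\Omega .$$

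Letting $h\to e$ shows that $F_2=w_0F_1$ for a constant $w_0>0$. So $F_1(g\theta g')/F_1(\theta)$ does not depend on $\theta$ for $g\in\mathcal D_r$, and hence for $g\in GL_r^+$. This ratio is a continuous positive character of $GL_r^+$, say $(\det g)^{-2c}$. Therefore
$$F_1(\theta)=F_1(e)(\det\theta)^{-c},\qquad w=w_0(\det h)^{2c}.$$
The second formula shows that $c$ and $w_0$ do not depend on the subsequence. Since $F_1$ is nonincreasing, $c\ge0$. If $c=0$, then $\lambda_1=\lambda_2$, which together with $Y_1\ge Y_2$ forces $Z=0$ almost surely. So $c>0$.

Define a Radon measure $\pi$ on $\Omega$, with full support, by
$$\lambda_1=w_0(\det y)^c\,\pi,\qquad\lambda_2=\det(e+y)^c\,\pi.\tag{5.2}$$
Put
$$u_1^t(\theta)=w_0(\det\theta)^c\frac{F_1^t(\theta)}{F_2^t(e)},\qquad u_2^t(\theta)=(\det\theta)^c\frac{F_2^t(\theta)}{F_2^t(e)},\qquad \Delta_t(y,\theta)=u_1^t(k_1\theta k_1)-u_2^t(k_2\theta k_2).$$
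We have shown that $u_i^t\to1$ as $t\to0$, locally uniformly with all derivatives.

Let $\theta(\cdot):\Omega\to\Omega$ be smooth and let $\Phi(y,z)=\varphi(y)(\det\theta(y))^c\exp(-\langle\theta(y),z\rangle)$. Then
$$\mathbb E\,\Phi(Y_i,Z/t)=m(t)F_2^t(e)\int\varphi\,u_i^t\big(k_i\theta(y)k_i\big)\,d\pi .$$
The mean value theorem in the first argument of $\Phi$, and (5.1), give
$$\int\varphi(y)\,\Delta_t(y,\theta(y))\,\pi(dy)=O(t\|\varphi\|_{C^1}).\tag{5.3}$$
For constant $\theta$, Taylor's formula and (5.1) give the more precise relation
$$\int\varphi\,\Delta_t(\cdot,\theta)\,d\pi=t\int\langle\nabla\varphi,\xi_t(\cdot,\theta)\rangle\,d\pi+O(t^2\|\varphi\|_{C^2}),\tag{5.4}$$
where
$$\xi_t(y,\theta)=-(\det\theta)^c\,\nabla_\theta\big[(\det\theta)^{-c}u_2^t(k_2\theta k_2)\big]\longrightarrow c\,\theta^{-1}$$
locally uniformly with all derivatives.

*Step 3: $\pi$ is absolutely continuous.* Fix $\theta$ and a smooth cut-off function $\chi$ on $\Omega$. Taking $\varphi=\chi^2\Delta_t(\cdot,\theta)$ in (5.3), we get $\int\chi^2\Delta_t^2\,d\pi=O(t)$. By the Cauchy–Schwarz inequality, the left-hand side of (5.4) is then $O(t^{1/2}\|\varphi\|_\infty)$ for every $\varphi$. So
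$$\int\langle\nabla\varphi,\xi_t(\cdot,\theta)\rangle\,d\pi=O\big(t^{-1/2}\|\varphi\|_\infty+t\|\varphi\|_{C^2}\big).$$

Choose matrices $\theta_j\in\Omega$ whose inverses form a basis of $\mathcal V_r$. On a compact set and for small $t$, each constant vector field is a combination of the fields $\xi_t(\cdot,\theta_j)$, with coefficients bounded in $C^2$. Apply the last estimate to the products of these coefficients with $\chi f$. For every smooth $f$ on $\mathcal V_r$, every coordinate derivative $\partial_l$ and all small $t$, we obtain
$$\Big|\int\partial_lf\;\chi\,d\pi\Big|\le\text{const}\cdot\big(t^{-1/2}\|f\|_\infty+t\|f\|_{C^2}\big).\tag{5.5}$$

We conclude by balancing the two terms, in the manner of Fournier and Printems (2010) and Debussche and Romito (2014). Let $\kappa$ be a smooth probability density on $\mathcal V_r$ with compact support, and write $g_\delta(x)=\delta^{-\dim\mathcal V_r}g(x/\delta)$ for any function $g$. Then $\partial_\delta\kappa_\delta=-\sum_l\partial_l[(x_l\kappa)_\delta]$. Convolution with $(x_l\kappa)_\delta$ takes a function bounded by one to a function of supremum norm $O(1)$ and $C^2$ norm $O(\delta^{-2})$. So (5.5) with $t=\delta^{4/3}$ gives, by duality,
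$$\|\partial_\delta(\chi\pi*\kappa_\delta)\|_{L^1}=O(\delta^{-2/3}).$$
This bound is integrable at $\delta=0$. Hence $\chi\pi*\kappa_\delta$ converges in $L^1$, and $\pi$ has a density.

*Step 4: the next order.* Fix a compact neighbourhood $K_0\subset\Omega$ of $e$ and put
$$\epsilon_t=t+\sup_{K_0}|u_1^t-u_1^t(e)|,\qquad v_i^t=\big(u_i^t-u_1^t(e)\big)/\epsilon_t .$$
Let $\int\varphi\,d\pi=1$. Use (5.3) with $\theta(y)=k_1^{-1}\theta k_1^{-1}$, and then with $\theta(y)=k_2^{-1}\theta k_2^{-1}$. This gives
$$v_1^t(\theta)=\int\varphi\,v_2^t(h^{-1}\theta h^{-1})\,d\pi+R_1^t(\theta),\qquad v_2^t(\theta)=\int\varphi\,v_1^t(h\theta h)\,d\pi+R_2^t(\theta).\tag{5.6}$$
The remainders are locally bounded, uniformly in $t$, because $t\le\epsilon_t$. So are their gradients: differentiation of $\Phi$ in $\theta$ only introduces a factor which is polynomial in $z$, and (5.1) still applies.

The functions $v_1^t$ are bounded by one on $K_0$. For $\theta_0>e$, choose $\varphi$ supported near the point where $h=\theta_0^{-1/2}$. The second equation in (5.6) then shows that the $v_2^t$ are uniformly bounded near $\theta_0$. For arbitrary $\theta_0\in\Omega$, choose $\varphi$ supported where $h^{-1}\theta_0h^{-1}>e$. The first equation shows that the $v_1^t$ are uniformly bounded near $\theta_0$. By the second equation again, both families are locally uniformly bounded on $\Omega$.

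They are also locally equicontinuous. Indeed, $h\mapsto h\theta h$ is a diffeomorphism of $\Omega$ depending smoothly on $\theta$, with inverse $x\mapsto\theta^{-1/2}(\theta^{1/2}x\theta^{1/2})^{1/2}\theta^{-1/2}$. By Step 3, the images of $\varphi\pi$ under $y\mapsto h^{\pm1}\theta h^{\pm1}$ are therefore continuous in $\theta$ in total variation, and the claim follows from (5.6).

Choose a sequence $t\to0$ along which $v_i^t\to v_i$ locally uniformly and $t/\epsilon_t\to\ell\in[0,1]$. Then $v_1(e)=0$ and $\sup_{K_0}|v_1|=1-\ell$. Dividing (5.4) by $\epsilon_t$, we get in the limit
$$\int\varphi\,\big[v_1(k_1\theta k_1)-v_2(k_2\theta k_2)\big]\,d\pi=\ell c\int\langle\nabla\varphi,\theta^{-1}\rangle\,d\pi.\tag{5.7}$$
Suppose that $\ell=0$. Then $v_1(h\theta h)=v_2(\theta)$ for all $h\in\mathcal D_r$. Letting $h\to e$, we see that $v_1=v_2$ is invariant under $GL_r^+$. So $v_1$ is constant, hence zero, which contradicts $\sup_{K_0}|v_1|=1$. Thus $\ell>0$.

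*Step 5: solution of (5.7).* Put $f_i(z)=v_i(z^{-1})$. The right-hand side of (5.7) is linear in $z=\theta^{-1}$. Since the $f_i$ are continuous and $\pi$ has full support, $f_1(k_1^{-1}zk_1^{-1})-f_2(k_2^{-1}zk_2^{-1})$ is linear in $z\in\Omega$ for every $y$. Equivalently, $f_1(h^{-1}zh^{-1})-f_2(z)$ is linear for every $h\in\mathcal D_r$. Letting $h\to e$, we find that $f_1-f_2$ is linear. Hence $f_1(gzg')-f_1(z)$ is linear for all $g\in GL_r^+$.

Subtract from $f_1$ the linear function $f_1(2z)-f_1(z)$, and call the result $f$. Then $f(2z)=f(z)$. The linear functions $f(gzg')-f(z)$ are unchanged when $z$ is doubled, so they vanish, and $f$ is constant. Thus $f_1$ and $f_2$ are linear up to a common additive constant.

Equation (5.7) now says that, in the sense of distributions,
$$\nabla\pi=W\pi,\qquad W(y)=y^{-1/2}d_1\,y^{-1/2}+(e+y)^{-1/2}d_2\,(e+y)^{-1/2},$$
for some $d_1,d_2\in\mathcal V_r$. Distributional derivatives commute and $\pi$ has full support, so $W$ has a symmetric derivative. The same holds for its first term, which is the limit of $\varepsilon W(\varepsilon y)$ as $\varepsilon\to0$, and hence for its second term. By Lemma 2, $d_1=pe$ and $d_2=qe$. Therefore $\pi$ is a multiple of $(\det y)^p\det(e+y)^q\,dy$, and (5.2) completes the proof. $\square$

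The second equation is the one needed for Theorem 4.

**Proposition 3.** *Let $n\ge2$ and let $\Gamma(\mathcal F)$ be connected. Suppose that a continuously differentiable function $f$ on $\mathcal D_n$ has the representations*
$$f(X)=g_I(A_I)+h_I(S_I)+k_I(V_I),\qquad I\in\mathcal F.\tag{5.8}$$
*Then $f(X)=a\ln\det X+b\ln\det(e-X)+\mathrm{const}$ for some real $a,b$.*

**Proof.** The functions $g_I,h_I,k_I$ are automatically continuously differentiable. We use induction on $n$. For $n=2$, Proposition 1 of Bobecka and Wesołowski (2008) states, in the present notation, that on each of the sets $\{x_{12}>0\}$ and $\{x_{12}<0\}$ the function $f$ is a linear combination of $1$, $\ln\det X$, $\ln\det(e-X)$ and $\ln x_{12}^2$. Continuity at $x_{12}=0$ excludes the last term and makes the other coefficients agree.

Let $n\ge3$. For a set $G$ of indices, let $f_G$ be the restriction of $f$ to the matrices which agree with $e/2$ outside $G\times G$. It satisfies (5.8) for the non-trivial traces $I\cap G$, whose graph is the subgraph of $\Gamma(\mathcal F)$ induced on $G$.

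Choose a vertex $l$ whose removal leaves the graph connected. By (2.4), functions of the asserted form satisfy (5.8). Subtracting one of them, we may assume by induction that $f_{\{l\}^c}=0$. Then
$$\frac{\partial f}{\partial x_{jj}}(e/2)=0,\qquad j=1,\dots,n.\tag{5.9}$$
For $j\ne l$ this is clear. For $j=l$, take a neighbour $i$ of $l$. The case $n=2$, applied to $f_{\{i,l\}}$, shows that the derivatives in $x_{ll}$ and $x_{ii}$ at $e/2$ are equal.

Now regard $f$ as a function of $Q\in\mathcal V_n^+$. Say that $f$ *ignores* $j$ if it does not depend on the $j$th row and column of $Q$. Call $j$ *good* if $h_I$ is constant for all $I\in\mathcal F$ containing $j$, and $g_I$ is constant for all $I\in\mathcal F$ not containing $j$. The vertex $l$ is good, as we see by putting $V_I=0$ in (5.8) and using $f_{\{l\}^c}=0$. We prove two implications. By connectedness, they show that $f$ ignores every vertex and so is constant.

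(a) *If $i$ is good and $j$ is adjacent to $i$, then $f$ ignores $j$.* Take $I,I'\in\mathcal F$ with $i\in I\setminus I'$ and $j\in G=I'\setminus I$. Let $E_u$ multiply the rows and columns of $Q$ indexed by $I'$ by $\sqrt u$. For $t\geq1$, let $F_t$ multiply the rows and columns of $e+Q$ indexed by $I^c$ by $\sqrt t$. By (2.5), $E_u$ changes only $A_{I'}$ among the coordinates for $I'$, and $F_t$ changes only $S_I$ among those for $I$. Since $i$ is good, both maps preserve $f$.

Let $e_G$ be the diagonal projection on the coordinates in $G$. We have
$$E_uF_tE_{1/u}(Q)=F_t(Q+\lambda e_G),\qquad\lambda=(t-1)(u-1)/t .$$
So $f(Q+\lambda e_G)=f(Q)$ for all $\lambda\ge0$.

Let $\lambda\to\infty$, using the notation of Section 2 for the partitioning given by $I$. The matrices $(e+M)^{-1}$ and $\sigma^{-1}$ converge, and their limits vanish in the rows and columns indexed by $G$. By (2.7) and (2.5), $\alpha$ has a positive definite limit and $(e-VV')^{-1}V=\sigma^{-1/2}N\alpha^{-1/2}$ has a finite limit. Neither limit involves the rows and columns of $Q$ indexed by $G$. The map $V\mapsto(e-VV')^{-1}V$ is a homeomorphism of the open unit ball onto the whole space. So $(A_I,V_I)$ converges inside its domain, to a limit which does not involve these rows and columns. Since $f=g_I(A_I)+k_I(V_I)+\mathrm{const}$, it follows that $f$ ignores $j$.

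(b) *If $f$ ignores $j$, then $j$ is good.* Let $j\in I\in\mathcal F$. Take $\alpha=e$, any $\sigma=y>e$, and $V$ with $j$th column $v$ and all other columns zero. By (2.5), $Q$ differs from $\operatorname{diag}(e,M)$ only in the $j$th row and column. Let $F$ denote $h_I$ as a function of $\sigma$. Comparing (5.8) at these two matrices, we find that
$$F\big(y^{1/2}(e-vv')^{-1}y^{1/2}\big)-F(y)\quad\text{does not depend on }y.\tag{5.10}$$
If $j\notin I$, take $\sigma=2e$, any $\alpha=y$, and $V$ with $j$th row $v'$ and all other rows zero. In the same way we get (5.10), with $F$ now denoting $g_I$ as a function of $\alpha$.

In both cases, replace $v$ by $\sqrt\varepsilon\,v$ and differentiate at $\varepsilon=0$. This shows that $y^{1/2}\nabla F(y)y^{1/2}$ is constant. By Lemma 2, $F$ is a multiple of $\ln\det y$ plus a constant, and by (5.9) the multiple is zero. $\square$

## 6. Concluding remarks

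None of the three parts of the non-degeneracy assumption can be dropped from Theorem 2. Any block diagonal matrix with independent blocks satisfies (2.1) and (2.2). For $s\ge2$, so does $\operatorname{diag}(X_0,\frac12)$, where $X_0$ is a beta matrix of order $n-1$; here only the condition on $C$ fails. A symmetric example violates only the condition on $A$. We have not classified the degenerate solutions.

For $n=2$, Bobecka and Wesołowski (2008) found the additional factor $|x_{12}|^{2c-1}$ in the density. Theorem 2 shows that it is due to the equality of the block sizes rather than to the low dimension. It reappears as $|\det B|^{2c-r}$ for every even $n=2r$. For $n\ge4$ it is accompanied by laws under which $B$ has a fixed rank $k<r$, and these have no density.

Theorem 4 is the only characterization above which assumes a density. If $\mathcal F$ contains two complementary sets of different sizes, then by Theorem 2 it is enough to assume that $X$ is not concentrated on a hyperplane. This covers the family of all partitionings for every $n\ge3$. For other connected families, such as the family of all singletons with $n\geq 3$, the problem without densities remains open.
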